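\documentclass{amsart}
\usepackage{amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\Id{\operatorname{Id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\Hs{\mathcal{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\Sch{\mathcal{S}}
\newcommand\bb{\mathbf{b}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ep{\epsilon}
\newcommand\jp[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

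\begin{document}

\title[Many-body spectral shift function under optimal decay]
{The spectral shift function in many-body scattering under optimal decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Hamiltonian of $N$ particles in $\R^d$, and let $\sigma$ be
its modified spectral shift function, the distribution given by the trace of
the connected part of $\phi(H)$. For Schwartz potentials, Vasy and Wang proved
that $\sigma$ is smooth outside the thresholds and eigenvalues and has a
complete high energy expansion. We prove both statements, for every $N$, when
the pair potentials are symbols of any order less than $-d$. At order $-d$ the
trace need not exist. Smoothness persists if rapidly decreasing potentials with
discontinuities or local singularities are added, and an embedded eigenvalue
that is not a threshold contributes only a Dirac mass. We also extend these
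results to a regularized spectral shift function for long-range interactions.
\end{abstract}
\maketitle

\section{Introduction}
Consider a many-body Hamiltonian $H=\Delta+\sum_{a\in I}V_a(x^a)$, $\Delta\ge0$,
on a Euclidean space $X$ of dimension $n$. Here $I$ is the lattice of cluster
decompositions, with least element $0$ and greatest element $1$, and
$x^a\in X^a$ is the internal variable of $a$. Put $H_a=\Delta+\sum_{b\le a}V_b$.
With three or more particles $\phi(H)-\phi(H_0)$ generally has no trace, and
the contributions of the subsystems have to be removed. One therefore defines
operators $T_b(\phi)$ recursively, and then the modified spectral shift function
$\sigma$, by
\begin{equation}\label{eq:def}
\phi(H_a)=\sum_{b\le a}T_b(\phi)\quad(a\in I),\qquad T=T_1,\qquad
\sigma(\phi)=\tr T(\phi).
\end{equation}
This definition is due to Buslaev and Merkurev \cite{BM1,BM2} for three
particles, and to Vasy and Wang \cite{VW} in general. Our aim is to establish
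the regularity and the high energy behavior of $\sigma$ under the decay
condition that is needed to define it.

We assume that $V_a=V_a'+V_a''$, where $V_a'$ and $V_a''$ are real functions on
$X^a$ and, for some $\rho_a>0$,
\begin{gather}
|\partial^\alpha V_a'(y)|\le C_\alpha\jp y^{-\rho_a-|\alpha|}
\quad\text{for all }\alpha,\label{eq:V1}\\
\jp y^kV_a''(\Delta_{X^a}+1)^{-1}\ \text{is compact on }L^2(X^a)
\quad\text{for all }k.\label{eq:V2}
\end{gather}
No derivatives of $V_a''$ are required. For example, square wells, and Yukawa
potentials on $\R^3$, satisfy \eqref{eq:V2}. Let $I_*=\{b:\ V_b\ne0\}$, and say
that $S\subset I_*$ is \emph{spanning} if $\sum_{b\in S}X^b=X$. We assume that
$I_*$ is spanning, since otherwise $T=0$. Let $\nu$ be the least cardinality of
a spanning set, and put
\begin{equation}\label{eq:cV}
\cV(x)=\sum_{S\text{ spanning},\ |S|=\nu}\ \prod_{b\in S}V_b(x^b).
\end{equation}

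\begin{thm*}(See Proposition~\ref{prop:sigma} and Theorems~\ref{thm:smooth}
and~\ref{thm:high}.)
Assume \eqref{eq:V1} and \eqref{eq:V2}, with $\rho_a>\dim X^a$ for all $a$.
\begin{enumerate}
\item $T(\phi)$ is trace class for $\phi\in\Sch(\R)$, and $\sigma$ is a
tempered distribution.
\item On the complement of the thresholds of $H$, the distribution
$$\sigma-\sum_E\dim\ker(H-E)\,\delta_E$$
is a $C^\infty$ function.
\item If all $V_a''$ vanish, then as $\lambda\to+\infty$
$$
\sigma(\lambda)\sim(4\pi)^{-n/2}\sum_{j\ge\nu}
\frac{\gamma_j}{\Gamma(\frac n2-j)}\,\lambda^{\frac n2-j-1},\qquad
\gamma_\nu=(-1)^\nu\int_X\cV\,dx,
$$
and the expansion can be differentiated any number of times.
\end{enumerate}
\end{thm*}

For $N$ particles in $\R^d$ with pair interactions we have $n=(N-1)d$, and the
decay condition is $\rho>d$ for every $N$. This is optimal: for $\rho=d$ the
operator $T(\phi)$ can fail to be trace class, even with $\phi\in C_c^\infty$
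(Proposition~\ref{prop:sharp}). For slower decay one has to subtract further
terms from $\phi(H)$. Once this is done the Theorem holds for all $\rho_a>0$
(Theorem~\ref{thm:long}), and its first two parts then cover Coulomb systems.

The closest earlier result, and to our knowledge the strongest one for
non-analytic many-body potentials, is that of Vasy and Wang \cite{VW}. For
Schwartz potentials they proved that $\sigma$ is smooth outside the thresholds
and eigenvalues and has a complete expansion. They computed the leading
coefficient for $N=3$, and indicated its form for general $N$. For three
particles and symbols of order $-\rho$ their argument gives $\sigma\in C^k$ when
$\rho>n+2+k$. They expected $\rho>n$ to be sufficient; see also \cite{Va}. The
Theorem confirms this and goes further. For three particles in $\R^3$, for
instance, the known condition was $\rho>8+k$ and the expected one was $\rho>6$,
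whereas we obtain $C^\infty$ for $\rho>3$. In the two-body problem, the result
for symbols with $\rho>d$ is due to Robert \cite{Ro}.

Each boundary value of a resolvent costs a power of $\jp x$, and this is the
source of the loss in \cite{VW}. We avoid such boundary values by using the
unitary invariance of the trace. For analytic potentials this is the complex
scaling argument pointed out in the introduction of \cite{VW}. In our setting we
conjugate by a real flow, and evaluate a Taylor polynomial of high degree $K$ in
the time of the flow at the imaginary point $-i\ep$. At distance $\mu$ from the
real axis this changes the trace of a product of resolvents and potentials by
$O(\ep^K\mu^{-M})$. The new trace is $O(\ep^{-M})$ by the Mourre estimate. The
exponent $M$ does not depend on $K$, so $\ep$ may be taken to be a very small
power of $\mu$. This gives the same integrable bound $\mu^{-1/2}$ for all
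derivatives of the trace. To accommodate $V_a''$ we use a flow that preserves
$x^a$ for $|x^a|<r$, and let $r=\ep^{-1/2}$ grow as $\mu\to0$.

Several ingredients are borrowed. The expansion of the connected resolvent is
that of Weinberg and van Winter \cite[Section XIII.5]{RS}. Truncated commutator
series at imaginary time go back to Jensen, Mourre and Perry \cite{JMP}.
Almost analytic deformations were used for semiclassical traces by Dimassi and
Sj\"ostrand \cite{DS} and for resonances in \cite{MRS}, and a stationary approach
to the two-body spectral shift function appears in \cite{DZ}. Our vector field
is a simplified form of Graf's \cite{Gr}, which Skibsted \cite{Sk} used in
Mourre theory; compare also G\'erard's distortion analyticity \cite{Ge}.
We remove an embedded eigenvalue by adding its eigenprojection to $H$, as in
\cite{AHS}. The method gives no information at the thresholds themselves, and
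we make no claim about high energy expansions when $V_a''\ne0$.

Section~\ref{sec:notation} collects the facts that we use from many-body theory.
Section~\ref{sec:tools} contains the trace norm estimates and the construction
of the deformation. Part (ii) of the Theorem is proved in
Section~\ref{sec:smooth}. Part (iii) and the optimality of the decay condition
are proved in Section~\ref{sec:high}. Long-range potentials are the subject of
Section~\ref{sec:long}, and the positive commutator estimate for the deformed
operators is proved in the appendix.

\section{Notation and preliminaries}\label{sec:notation}
Let $\{X^a\}_{a\in I}$ be a finite family of distinct subspaces of $X$ that is
closed under sums and contains $X^0=\{0\}$ and $X^1=X$. We write $a\le b$ if
$X^a\subset X^b$, and define the join $a\vee b$ by $X^{a\vee b}=X^a+X^b$. The
orthogonal projection of $x$ to $X^a$ is $x^a$, and $V_0=0$. The potentials have
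relative bound zero with respect to $\Delta$. Hence each $H_a$ is self-adjoint
on the Sobolev space $\Hs^2$, and $H_a>E_0$ for some $E_0<0$. We put
$R_a(z)=(H_a-z)^{-1}$ and $R=R_1$. The set of thresholds is
$$
\Lambda_1=\bigcup_{a\ne1}\{\text{eigenvalues of }H^a\},\qquad
H^a=\Delta_{X^a}+\sum_{b\le a}V_b\ \text{ on }L^2(X^a),
$$
where $H^0=0$ on $\Cx$. The trace norm is denoted by $\|\cdot\|_1$, and inner
products are linear in the second argument. We fix $m=n+1$ throughout. Unless
stated otherwise we assume $\rho_a>\dim X^a$. This inequality is used only for
the integrability statement of Lemma~\ref{lem:chain}; elsewhere $\rho_a>0$ is
enough.

Let $D=x\cdot\nabla+n/2$. For a symmetric operator $L$, the quadratic form of
$[L,D]$ is
$$\fm_L(u)=2\re\jp{Lu,Du},\qquad u\in C_c^\infty(X).$$
If $v$ is a real function of $x^a$, the generator of dilations in the variables
orthogonal to $X^a$ contributes nothing to $\fm_v$. Therefore
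\begin{equation}\label{eq:mv}
|\fm_v(u)|\le C\|\jp{x^a}vu\|\,\|u\|_{\Hs^2}.
\end{equation}
Since also $[\Delta,D]=2\Delta$ and $[V_a',D]=-x\cdot\nabla V_a'$, the form
$\fm_H$ extends continuously to $\Hs^2$. On $L^2(X^a)$ the operators
$V_a(\Delta+1)^{-1}$ and $(\Delta+1)^{-1}(y\cdot\nabla V_a)(\Delta+1)^{-1}$ are
compact, as one sees by writing
$y\cdot\nabla V_a''=\sum_j[\partial_j,y_jV_a'']-(\dim X^a)V_a''$.
Under these two compactness conditions the following facts are known; see
\cite{PSS,FH1} for the first two and \cite{FH2} for the third.
\begin{itemize}
\item[(M1)] $\Lambda_1$ is closed and countable. The eigenvalues of $H$ in
$\R\setminus\Lambda_1$ have finite multiplicity and do not accumulate there.
\item[(M2)] For $E\notin\Lambda_1$ there are an open interval $O\ni E$, a
constant $c>0$ and a compact self-adjoint operator $K_0$ such that
$\fm_H(u)\ge c\|u\|^2+\jp{u,K_0u}$ on the range of $1_O(H)$.
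\item[(M3)] If $u\in\Hs^2$ and $Hu=Eu$ with $E\notin\Lambda_1$, then
$e^{c|x|}u\in L^2$ for some $c>0$.
\end{itemize}
These facts also apply to $H_a$, viewed as a many-body Hamiltonian on $X$. Its
subsystem Hamiltonian on $X^b$ equals $H^b$ if $b\le a$. If $b\not\le a$, it
commutes with the translations along $X^b\ominus(X^a\cap X^b)\ne\{0\}$, and has
no eigenvalues. So for $a\ne1$ the operator $H_a$ has no eigenvalues, and its
thresholds lie in $\Lambda_1$.

We next expand the connected resolvent $Q(z)=T((\cdot-z)^{-1})$. For a sequence
$\bb=(b_1,\dots,b_k)$ in $I_*$, $k\ge0$, set $a_0=0$ and
$a_j=b_1\vee\dots\vee b_j$. Call $\bb$ a \emph{chain} if $b_j\not\le a_{j-1}$
for all $j$, and a \emph{connected chain} if in addition $a_k=1$. There are
finitely many chains. Put
\begin{equation}\label{eq:Wb}
W_\bb(z)=(-1)^kR_0(z)V_{b_1}R_{a_1}(z)\cdots V_{b_k}R_{a_k}(z),\qquad
w_\bb(x)=\prod_{j=1}^k\jp{x^{b_j}}^{-\rho_{b_j}}.
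\end{equation}
The full resolvent $R$ occurs in $W_\bb$ only if $\bb$ is connected, and then
only as the last factor.

\begin{lemma}\label{lem:chain}
For $z\notin[E_0,\infty)$,
$$R(z)=\sum_{\bb\text{ chain}}W_\bb(z),\qquad
Q(z)=\sum_{\bb\text{ connected chain}}W_\bb(z).$$
Moreover $w_\bb\in L^1(X)$ for every connected chain $\bb$.
\end{lemma}

\begin{proof}
For $c\le a$ we have $R_a=R_c-\sum_{b\le a,\ b\not\le c}R_cV_bR_a$. Apply this
with $c=0$, then to the last factor of each new term with $c=a_1$, and so on.
The process stops because the $a_j$ increase strictly. It expresses $R_a$ as the
sum of the $W_\bb$ over the chains with $a_k\le a$. By \eqref{eq:def},
$T_a((\cdot-z)^{-1})$ is then the sum over the chains with $a_k=a$.

Let $\bb$ be connected, and write $x=y_1+\dots+y_k$ with
$y_j\in Y_j=X^{a_j}\ominus X^{a_{j-1}}$. Then $x^{b_j}$ depends only on
$y_1,\dots,y_j$. The projection $Y_j\to X^{b_j}$ is injective, since a vector in
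its kernel is orthogonal to $X^{a_{j-1}}+X^{b_j}=X^{a_j}$. As
$\rho_{b_j}>\dim X^{b_j}\ge\dim Y_j$, the integral of
$\jp{x^{b_j}}^{-\rho_{b_j}}$ over $y_j$ is bounded uniformly in the other
variables. Now integrate in the order $y_k,\dots,y_1$.
\end{proof}

\section{Trace estimates and deformations in many-body scattering}
\label{sec:tools}
A \emph{weight} is a function $w=\prod_{a\ne0}\jp{x^a}^{-s_a}$ with $s_a\in\R$,
and its degree is $\sum|s_a|$. Weights satisfy $|\partial^\alpha w|\le C_\alpha w$.
We say that an operator $B$ \emph{has weight $w$} if
$(wv)^{-1}Bv:\Hs^2\to L^2$ is bounded for every weight $v$. The norms of these
operators are the \emph{seminorms} of $B$. Thus $V_b$ has weight
$\jp{x^b}^{-\rho_b}$, and a differential operator of order at most two with
bounded coefficients has weight $1$.

In the next two lemmas $\Hs^2$ carries the norm $\|(1+h^2\Delta)u\|$, where
$0<h\le1$, and all constants are independent of $h$. We take $h=1$ in all
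applications before Section~\ref{sec:high}.

\begin{lemma}\label{lem:weight}
Let $L=\sum_{|\alpha|\le2}c_\alpha(x)(h\partial)^\alpha+f+\Pi$. Here
$|c_\alpha|\le C_0$, $f$ is a multiplication operator bounded from $\Hs^2$ to
$L^2$, and $\|\jp x^k\Pi\jp x^k\|\le C_k$ for all $k$. Suppose that
$L:\Hs^2\to L^2$ has an inverse of norm at most $\Theta$, where $\Theta\ge1$.
Then for every weight $v$ of degree $s$,
$$\|v^{-1}L^{-1}v\|_{L^2\to\Hs^2}\le C\Theta^{1+2s},$$
where $C$ depends only on $v$ and the $C_k$.
\end{lemma}

\begin{proof}
For $0<\eta'<\eta\le1$ let $g(x)=v(\eta x)/v(\eta'x)$. Both $g$ and $g^{-1}$ are
bounded. Uniformly in $\eta$ and $\eta'$,
$$g^{\pm1}\le\jp x^s,\qquad|\partial^\alpha g^{\pm1}|\le C\eta\,g^{\pm1}\quad
(|\alpha|=1,2),\qquad|g^{\pm1}-1|\le C\eta\jp x^{s+1}.$$
Since $g$ commutes with $f$, we get $\|g^{-1}Lg-L\|_{\Hs^2\to L^2}\le C\eta$.
Taking $\eta=c/\Theta$ with $c$ small gives $\|g^{-1}L^{-1}g\|\le2\Theta$. Apply
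this to a rapidly decreasing $L^2$ function and let $\eta'\to0$. By weak
compactness in $\Hs^2$, the same bound holds with $v(\eta x)$ in place of $g$.
Finally, $v(\eta x)/v(x)$ and its reciprocal are $O(\eta^{-s})$, together with
their derivatives of order at most two.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $L_1,\dots,L_\ell$ satisfy the hypotheses of Lemma~\ref{lem:weight} with the
same $\Theta$, and let $B_j$ have weight $w_j$. Suppose that
$w=w_1\cdots w_\ell$ is integrable, and that $B_j=\Id$ and $w_j=1$ for $m$
marked values of $j$. Then
$$\|B_1L_1^{-1}\cdots B_\ell L_\ell^{-1}\|_1\le Ch^{-n}\Theta^M\prod_j|B_j|,$$
where $|B_j|$ is a seminorm of $B_j$. The exponent $M$ and the choice of
seminorms depend only on the $w_j$ and the marked positions. The constant $C$
depends in addition on the $C_k$.
\end{lemma}

\begin{proof}
Set $v_\ell=1$. Put $v_{j-1}=w^{-1/m}v_j$ if $j$ is marked, and $v_{j-1}=w_jv_j$
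otherwise. Then $v_0=1$, so on rapidly decreasing functions our operator equals
the ordered product
$$\prod_{j=1}^\ell(v_{j-1}^{-1}B_jv_j)(v_j^{-1}L_j^{-1}v_j).$$
The factors containing $L_j^{-1}$ are estimated by Lemma~\ref{lem:weight}. For
unmarked $j$, the norm of $v_{j-1}^{-1}B_jv_j$ is a seminorm of $B_j$. For marked
$j$ this operator is $w^{1/m}$. By the Kato--Seiler--Simon inequality
\cite[Theorem 4.1]{Si}, the norm of $w^{1/m}(1+h^2\Delta)^{-1}$ in the Schatten
class of order $m$ is at most
$$C\|w^{1/m}\|_{L^m}\|(1+h^2|\xi|^2)^{-1}\|_{L^m}\le C'h^{-n/m}.$$
There are $m$ such factors, so H\"older's inequality gives the result.
\end{proof}

Each $z$-derivative of $W_\bb$ inserts a factor $\Id\cdot R_a(z)$. By
Lemmas~\ref{lem:chain} and~\ref{lem:trace},
$$\|\partial_z^mQ(z)\|_1\le C\bigl(1+\jp z/\operatorname{dist}(z,[E_0,\infty))\bigr)^M.$$
An operator function that is holomorphic and locally bounded in trace norm is
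holomorphic in trace norm. Hence
\begin{equation}\label{eq:F}
F(z)=\tr\partial_z^mQ(z),\qquad
\Phi(\zeta)=\int_{E_0-1}^\zeta\frac{(\zeta-z)^{m-1}}{(m-1)!}F(z)\,dz
\end{equation}
are holomorphic on $\Cx\setminus[E_0,\infty)$, and $\Phi^{(m)}=F$. If $G$ is
holomorphic off $\R$ and locally $O(|\im z|^{-M})$, we denote by
$[G]=(2\pi i)^{-1}(G(\cdot+i0)-G(\cdot-i0))$ its distributional jump.

\begin{prop}\label{prop:sigma}
The map $\phi\mapsto T(\phi)$ is continuous from $\Sch(\R)$ to the trace class.
Moreover $\sigma^{(m)}=[F]$ and $\sigma=[\Phi]$.
\end{prop}

\begin{proof}
Integrate $\phi$ from $+\infty$ a total of $m$ times and cut off below $E_0$.
This gives $\psi\in\Sch$, depending continuously on $\phi$, with
$(-1)^m\psi^{(m)}=\phi$ on $[E_0,\infty)$. Take an almost analytic extension
$\tilde\psi$, supported in $|\im z|\le1$, with
$|\bar\partial\tilde\psi|\le C(|\im z|/\jp z)^k$. Here $k$ is large and $C$ is a
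Schwartz seminorm of $\psi$. Differentiating the identity
$\psi(t)=\pi^{-1}\int\bar\partial\tilde\psi(z)(t-z)^{-1}d^2z$ gives the
Helffer--Sj\"ostrand formula in the form
\begin{equation}\label{eq:HS}
T(\phi)=\frac1\pi\int\bar\partial\tilde\psi(z)\,\partial_z^mQ(z)\,d^2z.
\end{equation}
The integral converges in trace norm, which proves the first assertion. Taking
$\psi\in C_c^\infty$ arbitrary and using Stokes' formula, we get
$\sigma^{(m)}=[F]=[\Phi]^{(m)}$. Both $\sigma$ and $[\Phi]$ vanish on
$(-\infty,E_0)$, so they are equal.
\end{proof}

We turn to the deformation. Let $\cA$ be the algebra of smooth functions $f$ on
$X$ for which all $\partial^\alpha(x\cdot\nabla)^kf$ are bounded. It is preserved
by $\partial_j$, by $x\cdot\nabla$ and by dilations. It contains $f(x^a)$
whenever $f$ is a symbol of order zero on $X^a$. We need only two of the
properties of Graf's vector field \cite{Gr}, and these allow a short
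construction.

\begin{lemma}\label{lem:field}
There is a vector field $\omega(x)=x-\beta(x)$ such that the components of
$\beta$ lie in $\cA$, and $\omega(x)^a=0$ whenever $|x^a|\le1$, for every $a\in I$.
\end{lemma}

\begin{proof}
Take $\chi\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. For $x\in X$ let $b(x)$ be the join of all $a$ with $|x^a|\le2$.
By the equivalence of norms on each $X^b$, we have $|x^{b(x)}|\le C_*$ for a
constant $C_*>0$ independent of $x$. Put
$$\tilde\chi_b(x)=\chi(|x^b|/C_*)\prod_{a\not\le b}(1-\chi(|x^a|)),\qquad
\chi_b=\frac{\tilde\chi_b}{\sum_c\tilde\chi_c},\qquad
\beta(x)=\sum_b\chi_b(x)x^b.$$
Since $\tilde\chi_{b(x)}(x)=1$, the denominator is at least $1$. Since
$\chi(|y|/C_*)y$ is smooth and compactly supported on $X^b$, the components of
$\beta$ lie in $\cA$. If $|x^a|\le1$, only terms with $b\ge a$ contribute, so
$\beta(x)^a=x^a$.
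\end{proof}

For $r\ge1$ let $\omega_r(x)=r\omega(x/r)$ and
$D_r=\omega_r\cdot\nabla+\frac12\operatorname{div}\omega_r$. All derivatives of
$\omega_r$ of positive order are bounded. Its flow is therefore complete, and the
associated unitary group $U_t=e^{tD_r}$ preserves $C_c^\infty$ and restricts to a
strongly continuous group on $\Hs^2$. Since $\beta$ and $\operatorname{div}\beta$
are bounded,
\begin{equation}\label{eq:D-Dr}
\|(D-D_r)u\|\le Cr\|u\|_{\Hs^2}.
\end{equation}

Fix $E\notin\Lambda_1$, and let $P$ be the orthogonal projection onto
$\ker(H-E)$, which may be zero. Set
$$\cB=\{\Id,P\}\cup\{V_b:\ b\in I_*\},\qquad\cL=\{H_a:\ a\ne1\}\cup\{H+P\}.$$
We assign the weight $\jp{x^b}^{-\rho_b}$ to $V_b$, and the weight $1$ to $\Id$
and to the elements of $\cL$. To $P$ we assign the weight $\jp x^{-n-1}$, as we
may by (M1) and (M3). For $B\in\cB\cup\cL$, let $B_r$ be the result of the
replacements
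\begin{equation}\label{eq:trunc}
V_b''\mapsto1_{\{|x^b|<r\}}V_b'',\qquad P\mapsto1_{\{|x|<r\}}P1_{\{|x|<r\}}.
\end{equation}
When $t\mapsto U_{-t}BU_t$ is differentiable in operator norm, we write $\ad B$
for its derivative at $t=0$.

\begin{lemma}\label{lem:ad}
Let $B\in\cB\cup\cL$, and take all seminorms with respect to the weight assigned
to $B$.
\begin{enumerate}
\item The seminorms of $B-B_r$ are $O(r^{-\infty})$.
\item The map $t\mapsto U_{-t}B_rU_t$ is $C^\infty$ in the norm of operators
$\Hs^2\to L^2$. For each $k\ge0$ the seminorms of $\ad^kB_r$ are bounded
uniformly in $r\ge1$.
\item For $k\ge1$, $\ad^kB_r$ is a differential operator of order at most two
whose coefficients are bounded uniformly in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:V2} and (M3). Along an integral curve of
$\omega_r$ that meets $\{|x^b|<r\}$, the component $x^b$ is constant. For $b=1$
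this says that the flow fixes the ball $\{|x|<r\}$ pointwise. Hence the truncated
operators in \eqref{eq:trunc} commute with $U_t$, and it remains to consider
$\Delta$ and $V_b'$.

The differential operators of order at most two with coefficients in $\cA$ form
a class that is stable under $A\mapsto[A,D_r]$. In this class
$U_{-t}AU_t-A=\int_0^tU_{-s}[A,D_r]U_s\,ds$ strongly on $\Hs^2$. Iterating this
identity shows that $U_{-t}AU_t$ is smooth in norm, with $\ad A=[A,D_r]$. By
scaling,
$$\ad^k\Delta=\sum_{|\alpha|\le2}r^{|\alpha|-2}c_{k\alpha}(x/r)\partial^\alpha,$$
with $c_{k\alpha}\in\cA$ independent of $r$. Similarly,
$\ad^kV_b'=((-\omega\cdot\nabla)^kf)(x/r)$, where $f(x)=V_b'(rx^b)$. For $k\ge1$
the function $(\omega\cdot\nabla)^kf$ vanishes on $\{|x^b|<1\}$. Elsewhere it is
a combination, with bounded coefficients independent of $r$, of the functions
$\partial^\alpha(x\cdot\nabla)^jf$. For $|x^b|\ge1$ these are bounded by
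$Cr^{|\alpha|}\jp{rx^b}^{-\rho_b-|\alpha|}\le C\jp{rx^b}^{-\rho_b}$. Thus
$|\ad^kV_b'|\le C_k\jp{x^b}^{-\rho_b}$, uniformly in $r$.
\end{proof}

Given an integer $K\ge1$, define
\begin{equation}\label{eq:Bep}
B(\ep)=\sum_{k=0}^K\frac{(-i\ep)^k}{k!}\ad^kB_r.
\end{equation}
Then $\Id(\ep)=\Id$, and
\begin{equation}\label{eq:defect}
(\partial_\ep+i\ad)B(\ep)=i\frac{(-i\ep)^K}{K!}\ad^{K+1}B_r.
\end{equation}
The next proposition, proved in the appendix, shows that the deformation
improves the resolvent bound near $E$.

\begin{prop}\label{prop:inv}
There is a compact interval $J$, containing $E$ in its interior, with the
following property. For each $K$ there are $C$ and $r_0$ such that, if
$L\in\cL$, $r\ge r_0$, $0\le\ep\le r^{-2}$, $\lambda\in J$ and $0<\mu\le1$, then
$L(\ep)-\lambda-i\mu:\Hs^2\to L^2$ is invertible and
$$\|(L(\ep)-\lambda-i\mu)^{-1}\|_{L^2\to\Hs^2}\le\frac C{\mu+\ep}.$$
\end{prop}

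\section{Regularity of the trace}\label{sec:smooth}
We keep $E$, $P$ and $J$ as above. A \emph{word} is a product
$$W(z)=B_1(L_1-z)^{-1}\cdots B_\ell(L_\ell-z)^{-1},\qquad B_j\in\cB,\quad L_j\in\cL.$$
It is \emph{integrable} if the product of the weights of the $B_j$ is integrable.
In particular, a word is integrable if one of the $B_j$ is $P$.

\begin{lemma}\label{lem:word}
Let $W$ be an integrable word. Then $\tr\partial_z^mW(z)$ and each of its
derivatives are bounded on $\{\re z\in J,\ 0<|\im z|\le1\}$.
\end{lemma}

\begin{proof}
We treat $z=\lambda+i\mu$ with $\mu>0$. In the lower half plane one replaces
$-i\ep$ by $i\ep$ throughout. For $k\ge m$, $\partial_z^kW$ is a sum of integrable
words in which at least $m$ of the $B_j$ equal $\Id$. It is enough to show that
every word $W$ of this kind satisfies
\begin{equation}\label{eq:half}
|\tr W(z)|\le C\mu^{-1/2}.
\end{equation}
Indeed, integrating this bound for the derivative of order $k+1$ along a vertical
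segment then bounds the derivative of order $k$. By Lemma~\ref{lem:trace} we need
only consider small $\mu$.

Choose an integer $M\ge1$ that serves as the exponent in Lemma~\ref{lem:trace}
for the sequence of weights of $W$, and for all sequences obtained from it by
inserting one further weight $1$. This choice does not involve $K$. Now take
$K=2M^2$. For $r\ge r_0$ and $0\le\ep\le r^{-2}$ put
$$W_\ep=B_1(\ep)(L_1(\ep)-z)^{-1}\cdots B_\ell(\ep)(L_\ell(\ep)-z)^{-1}.$$
By Lemma~\ref{lem:ad} and Proposition~\ref{prop:inv}, the operators
$L_j(\ep)-z$ satisfy the hypotheses of Lemma~\ref{lem:weight}, with uniform
constants and $\Theta=C/(\mu+\ep)$. Hence
\begin{equation}\label{eq:est1}
\|W_\ep\|_1\le C(\mu+\ep)^{-M}.
\end{equation}

Next write $W-W_0$ as a telescoping sum. In each term, either some $B_j\ne\Id$ is
replaced by $B_j-B_{j,r}$, or some resolvent is replaced by
$(L_j-z)^{-1}(L_{j,r}-L_j)(L_{j,r}-z)^{-1}$. Lemmas~\ref{lem:trace}
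and~\ref{lem:ad}(i) give
\begin{equation}\label{eq:est2}
\|W-W_0\|_1\le Cr^{-2K}\mu^{-M}.
\end{equation}

It remains to compare the traces of $W_0$ and $W_\ep$, for fixed $r$. Both
$\ad W_\ep$ and $\partial_\ep W_\ep$ exist in operator norm. They are computed by
the Leibniz rule and the rule for differentiating an inverse. The factors $\Id$
have derivative zero, so Lemma~\ref{lem:trace} applies to all nonzero terms. Thus
both operators are trace class, with trace norms bounded in $\ep$. In the identity
$$U_{-1}W_\ep U_1-W_\ep=\int_0^1U_{-t}(\ad W_\ep)U_t\,dt$$
the integrand is continuous in trace norm and has constant trace. The left side
has trace zero, so $\tr\ad W_\ep=0$. By \eqref{eq:defect}, every term of
$(\partial_\ep+i\ad)W_\ep$ contains a factor whose seminorms are $O(\ep^K)$.
Therefore
$$|\tr\partial_\ep W_\ep|=|\tr(\partial_\ep+i\ad)W_\ep|\le C\ep^K\mu^{-M}.$$
We may interchange the trace with integration in $\ep$, by inserting finite rank
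projections increasing to $\Id$ and using dominated convergence. This gives
\begin{equation}\label{eq:est3}
|\tr W_\ep-\tr W_0|\le C\ep^K\mu^{-M}.
\end{equation}

Finally take $\ep=r^{-2}=\mu^{1/(2M)}$, which is allowed for small $\mu$. The
right sides of \eqref{eq:est2} and \eqref{eq:est3} are then bounded, and that of
\eqref{eq:est1} is at most $C\mu^{-1/2}$. This proves \eqref{eq:half}.
\end{proof}

To apply the lemma to $Q$ we separate the pole at $E$. Put
$\tilde R=(H+P-z)^{-1}$, so that
$$R(\Id-P)=\tilde R(\Id-P),\qquad RP=\frac P{E-z},\qquad P=(E+1-z)P\tilde R.$$
Let $\tilde Q$ be obtained from the expansion of $Q$ in Lemma~\ref{lem:chain} by
replacing the last factor $R$ of each term by $\tilde R$. It is a linear
combination of integrable words. By the same lemma, $Z=R-Q$ is a linear
combination of words. Since $Q(\Id-P)=\tilde Q(\Id-P)$ and $QP=RP-ZP$, we have
\begin{equation}\label{eq:pole}
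Q(z)-\frac P{E-z}=\tilde Q-(E+1-z)(\tilde Q+Z)P\tilde R.
\end{equation}
All words on the right side are integrable, and their coefficients are
polynomials in $z$ of degree at most one. We differentiate $m+1$ times and take
the trace. By Lemma~\ref{lem:word},
$$F'(z)-(\tr P)\,\partial_z^{m+1}(E-z)^{-1}$$
extends smoothly to $J$ from either half plane. Now $[(E-z)^{-1}]=\delta_E$, so
Proposition~\ref{prop:sigma} shows that the derivative of order $m+1$ of
$\sigma-(\tr P)\delta_E$ is smooth near $E$. The distribution itself is therefore
smooth near $E$. Since $E\notin\Lambda_1$ was arbitrary, we arrive at part (ii)
of the Theorem.

\begin{thm}\label{thm:smooth}
Assume \eqref{eq:V1} and \eqref{eq:V2}, with $\rho_a>\dim X^a$ for all $a$. Then
on $\R\setminus\Lambda_1$,
$$\sigma=\sum_E\dim\ker(H-E)\,\delta_E+\sigma_{\mathrm{reg}},\qquad
\sigma_{\mathrm{reg}}\in C^\infty(\R\setminus\Lambda_1),$$
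and the sum is locally finite there.
\end{thm}

\section{The high energy expansion}\label{sec:high}
In this section all $V_a''$ vanish. The connected resolvent of $h^2H$ is
$Q_h(z)=h^{-2}Q(z/h^2)$. It is given by Lemma~\ref{lem:chain} with $h^2V_b$ and
$h^2H_a$ in place of $V_b$ and $H_a$. Put
\begin{equation}\label{eq:Fh}
F_h(z)=\tr\partial_z^mQ_h(z)=h^{-2m-2}F(z/h^2),\qquad
\Omega=\{\tfrac12\le|z|\le2\}\setminus\R.
\end{equation}
We first bound $F_h$ uniformly up to the real axis. We then expand it away from
the real axis, and interpolate between the two statements.

\begin{lemma}\label{lem:unif}
There is $h_0>0$ such that $|F_h^{(k)}(z)|\le C_kh^{-n}$ for all $k\ge0$,
$z\in\Omega$ and $0<h\le h_0$.
\end{lemma}

\begin{proof}
Let $J=[\frac14,2]$. If $z\in\Omega$, and either $\re z\notin J$ or $|\im z|>1$,
then $z$ is at distance at least $\frac14$ from $[h^2E_0,\infty)$ for small $h$.
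At such points Lemma~\ref{lem:trace} suffices.

At the remaining points we repeat the proof of Lemma~\ref{lem:word}, with the
$h$-dependent norm on $\Hs^2$, with $\cB=\{\Id\}\cup\{h^2V_b\}$, and with
$\cL=\{h^2H_a:\ a\in I\}$. No truncation is needed, so we use $U_t=e^{tD}$ and
have $W_0=W$. Since
$$\ad^k(h^2\Delta)=2^kh^2\Delta,\qquad\ad^kV_b=(-x\cdot\nabla)^kV_b,$$
the conclusions of Lemma~\ref{lem:ad} hold uniformly in $h$. For $L\in\cL$ we
have $\ad L=2L+O(h^2)$, where the error is a bounded operator. For $\lambda\in J$
and $h\le h_0$ it follows that
$$\jp{u,(\ad L)u}\ge\tfrac14\|u\|^2-2\|u\|\,\|(L-\lambda)u\|
\ge c\|u\|_{\Hs^2}^2-C\|(L-\lambda)u\|^2.$$
This is \eqref{eq:pos} with $r=1$. The last part of the appendix therefore gives
the bound of Proposition~\ref{prop:inv} for $0\le\ep\le\ep_0(K)$, uniformly in
$h\le h_0$. Hence \eqref{eq:est1} and \eqref{eq:est3} hold with the additional
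factor $h^{-n}$ from Lemma~\ref{lem:trace}. The choice $\ep=\mu^{1/(2M)}$
completes the proof as before.
\end{proof}

For the expansion we use the standard semiclassical calculus
\cite[Chapters 7--9]{DS}. For an order function $g(x,\xi)$, the class $S(g)$
consists of the symbols all of whose derivatives are $O(g)$. Weights are order
functions. Let $z$ range over a bounded subset of $\Cx\setminus\R$. We call a
family of symbols \emph{tame} in $S(g)$ if each of its seminorms is
$O(|\im z|^{-M})$ for some $M$, uniformly for small $h$. Let $w_*$ be the sum of
the $w_\bb$ over the connected chains. The next lemma does not require $w_*$ to
be integrable.

\begin{lemma}\label{lem:symbol}
Suppose only that all $\rho_a>0$. For each $k_0>2\nu$, the left symbol of
$\partial_z^mQ_h(z)$ has the form
$$\sum_{k=2\nu}^{k_0-1}h^kq_k+h^{k_0}\tilde q_{k_0},\qquad
q_{2\nu}=(-1)^\nu\cV(x)\,\partial_z^{m+\nu}(|\xi|^2-z)^{-1},$$
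where $\tilde q_{k_0}$ is tame in $S(w_*\jp\xi^{-2m})$. Each $q_k$ is a finite sum
of terms $c(x)\xi^\alpha(|\xi|^2-z)^{-l}$ with $c\in S(w_*)$ and
$2l-|\alpha|=2m+2+k$.
\end{lemma}

\begin{proof}
The symbol of $(h^2H_a-z)^{-1}$ is tame in $S(1)$ by \cite[Chapter 8]{DS}. By the
resolvent identity it is then tame in $S(\jp\xi^{-2})$. The composition of symbols
and the remainders in its expansion are continuous bilinear maps
$S(g)\times S(g')\to S(gg')$, so they preserve tameness.

In the term of $Q_h$ corresponding to $\bb$, replace each resolvent by the first
$k_0$ terms of its Born series plus the remainder, and apply $\partial_z^m$. Each
resulting product contains the potentials of $\bb$ and at least $m$ resolvents.
Its symbol is therefore tame in $S(w_\bb\jp\xi^{-2m})$. The products containing a
Born remainder carry a factor $h^{2k_0}$. Any other product consists of $j\ge\nu$
factors $h^2V_b$ and $j+m+1$ free resolvents. The term of order $j'$ in its
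composition expansion involves $j'$ derivatives in $\xi$, and so has the stated
form with $k=2j+j'$.

The connected chains of length $\nu$ are exactly the orderings of the spanning
sets of cardinality $\nu$. Hence
$q_{2\nu}=(-1)^\nu\nu!\,\cV\,\partial_z^m(|\xi|^2-z)^{-\nu-1}$, as claimed.
\end{proof}

When $\rho_a>\dim X^a$ for all $a$, the function $w_*$ is integrable, and
$F_h(z)$ is $(2\pi h)^{-n}$ times the integral of this symbol. For odd $k$ the
term $q_k$ is odd in $\xi$ and contributes nothing. By homogeneity, the integral
of $q_{2j}$ is a multiple of $(-z)^{-s_j}$, where $s_j=m+j+1-\frac n2>0$ and we use
the principal branch. Define $\gamma_j$ by
$$(2\pi)^{-n}\iint q_{2j}\,dx\,d\xi=f_j(z),\qquad
f_j(z)=(4\pi)^{-n/2}\gamma_j\,\Gamma(s_j)(-z)^{-s_j}.$$
The formula
$$(2\pi)^{-n}\int(|\xi|^2-z)^{-l}d\xi
=(4\pi)^{-n/2}\frac{\Gamma(l-\frac n2)}{\Gamma(l)}(-z)^{\frac n2-l}$$
with $l=m+\nu+1$ shows that $\gamma_\nu=(-1)^\nu\int\cV\,dx$.

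Fix $j_0>\nu$ and let $e=h^nF_h-\sum_{\nu\le j<j_0}h^{2j}f_j$. By
Lemma~\ref{lem:symbol}, $|e|\le Ch^{2j_0}|\im z|^{-M}$ on $\Omega$ for some
$M\ge1$. By Lemma~\ref{lem:unif}, each derivative of $e$ is bounded on $\Omega$
uniformly in $h$. Let $|z|=1$, $\pm\im z>0$ and $0<\tau\le\frac14$. Expand
$e^{(k)}(z)$ by Taylor's formula of order $K$ about $z\pm i\tau$, and estimate the
coefficients by Cauchy's inequalities on a disc of radius $\tau/2$. The result is
$$|e^{(k)}(z)|\le C_{k,K}\bigl(h^{2j_0}\tau^{-M-k}+\tau^K\bigr).$$
With $\tau=h^{2/(M+k)}$ and $K$ large, the right side is $O(h^{2j_0-2})$. Since
$j_0$ is arbitrary, \eqref{eq:Fh} yields
\begin{equation}\label{eq:Fexp}
F(z)\sim\sum_{j\ge\nu}f_j(z),\qquad|z|\to\infty.
\end{equation}
This holds with all derivatives, and uniformly up to both sides of the positive
real axis.

For large $\lambda$, let $C_\lambda$ be the circle $|z|=\lambda$, traversed from
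$\lambda-i0$ through $-\lambda$ to $\lambda+i0$. By Proposition~\ref{prop:sigma}
and \eqref{eq:F},
\begin{equation}\label{eq:contour}
\sigma(\lambda)=\frac1{2\pi i}\int_{C_\lambda}\frac{(\lambda-z)^{m-1}}{(m-1)!}F(z)\,dz.
\end{equation}
For $\re s>0$ we have
$$\frac1{2\pi i}\int_{C_\lambda}\frac{(\lambda-z)^{m-1}}{(m-1)!}\,\Gamma(s)(-z)^{-s}dz
=\frac{\lambda^{m-s}}{\Gamma(m+1-s)}.$$
Indeed, for $0<s<1$ the contour can be collapsed onto $[0,\lambda]$, which gives a
beta integral, and both sides are holomorphic in $s$. Substituting
\eqref{eq:Fexp} in \eqref{eq:contour} now gives the expansion of $\sigma$. The
same argument applies to its derivatives. For $k<m$, $\sigma^{(k)}$ is given by
\eqref{eq:contour} with the kernel $(\lambda-z)^{m-k-1}/(m-k-1)!$, and for $k\ge m$
it equals $[F^{(k-m)}]$. This establishes part (iii) of the Theorem.

\begin{thm}\label{thm:high}
Suppose that each $V_a$ is a symbol of order $-\rho_a<-\dim X^a$ on $X^a$. Then
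$\sigma$ is smooth for large $\lambda$, and for all $j_0\ge\nu$ and $k\ge0$,
$$\partial_\lambda^k\Bigl(\sigma(\lambda)-(4\pi)^{-n/2}\sum_{\nu\le j<j_0}
\frac{\gamma_j\,\lambda^{\frac n2-j-1}}{\Gamma(\frac n2-j)}\Bigr)
=O(\lambda^{\frac n2-j_0-1-k}),\qquad\lambda\to+\infty.$$
The first coefficient is $\gamma_\nu=(-1)^\nu\int_X\cV\,dx$.
\end{thm}

\begin{rem}\label{rem:trees}
Consider $N$ particles in $\R^d$ with masses $m_i$ and pair potentials
$v_{ij}(x_i-x_j)$. Then $X=\{\sum m_ix_i=0\}$, with the metric $2\sum m_i|x_i|^2$.
The minimal spanning sets are the spanning trees $\mathcal T$ of the interaction
graph, so $\nu=N-1$. The differences $x_i-x_j$ along the edges of a tree are
coordinates on $X$, and computing their Jacobian gives
$$\gamma_{N-1}=(-1)^{N-1}\Bigl(\frac{2^{N-1}m_1\cdots m_N}{m_1+\dots+m_N}\Bigr)^{d/2}
\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}\int_{\R^d}v_{ij}(y)\,dy.$$
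For $N=3$ the resulting leading term agrees with that of \cite{VW}. If $n$ is
even, $1/\Gamma(\frac n2-j)$ vanishes for $j\ge n/2$, so $\sigma$ is a polynomial
modulo $O(\lambda^{-\infty})$. For three particles in $\R^3$ this reads
$\sigma(\lambda)=(4\pi)^{-3}\gamma_2+O(\lambda^{-\infty})$.
\end{rem}

Lemma~\ref{lem:symbol} also shows that the decay exponent cannot be lowered.

\begin{prop}\label{prop:sharp}
Consider $N\ge2$ particles in $\R^d$ with pair interactions
$V_b=\jp{x^b}^{-d}$. There is $\phi\in C_c^\infty(\R)$ such that $T(\phi)$ is not
trace class.
\end{prop}

\begin{proof}
Take $\rho_b=d$. The connected chains are the orderings of the spanning trees, so
$w_*=\nu!\,\cV$. In the coordinates of Remark~\ref{rem:trees} one sees that
$\int\cV\,dx=\infty$. Choose $\psi\in C_c^\infty(\R)$ such that
$\phi_0=(-1)^m\psi^{(m)}$ satisfies $c=\int\phi_0^{(\nu)}(|\xi|^2)\,d\xi\ne0$. For
example, integrate a nonnegative bump function on $(0,\infty)$ from $+\infty$ a
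total of $m+\nu$ times, and cut off on the negative axis.

Formula \eqref{eq:HS} for $h^2H$ remains valid in operator norm. By
Lemma~\ref{lem:symbol}, the operator $A_h=T(\phi_0(h^2\cdot))$ has left symbol
$h^{2\nu}(\cV(x)\phi_0^{(\nu)}(|\xi|^2)+h\tilde q)$, with $\tilde q$ bounded in
$S(\cV\jp\xi^{-2m})$. Hence
$$\tr(\chi A_h)=(2\pi h)^{-n}h^{2\nu}(c+O(h))\int\chi\cV\,dx,$$
uniformly for $\chi\in C_c^\infty(X;[0,1])$. Fix $h$ small and let $\chi$ increase
to $1$. These traces are unbounded, so $A_h$ is not trace class.
\end{proof}

\section{Long-range spectral shift functions}\label{sec:long}
We now assume \eqref{eq:V1} and \eqref{eq:V2} with arbitrary $\rho_a>0$, and choose
an integer $p\ge1$ such that $p\rho_a>\dim X^a$ for all $a\in I_*$. In the two-body
problem one replaces $\phi(H)-\phi(H_0)$ by a Taylor remainder in the coupling
constant. This idea is due to Koplienko \cite{Ko}, and Bouclet \cite{Bo} studied
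the regularity and asymptotics of the resulting traces for long-range
perturbations. We combine it with the subtraction of the subsystems.

For $t\in\R^{I_*}$ let $H(t)=\Delta+\sum t_bV_b$. We decrease $E_0$ so that
$H(t)>E_0$ for $t$ near $[0,1]^{I_*}$. For $\phi\in\Sch(\R)$, the
Helffer--Sj\"ostrand formula shows that $\phi(H(t))$ is smooth in $t$ in operator
norm. On smooth functions of $t$ define
$$\mathcal P_bf=\sum_{j<p}\frac1{j!}\,\partial_{t_b}^jf\big|_{t_b=0},\qquad
\mathcal R_bf=f\big|_{t_b=1}-\mathcal P_bf.$$

\begin{Def}
The connected part of order $p$ of $\phi(H)$ is
$$T^{[p]}(\phi)=\sum_{S\text{ spanning}}\ \prod_{b\in S}\mathcal R_b
\prod_{b\in I_*\setminus S}\mathcal P_b\ \phi(H(t)).$$
\end{Def}

Only the combinatorics has to be changed. For a sequence $\bb=(b_1,\dots,b_k)$ in
$I_*$, let $a_j$ now be the join of the indices that occur at least $p$ times
among $b_1,\dots,b_j$, the empty join being $0$. With this meaning of $a_j$, define
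chains, connected chains, $W_\bb$ and $w_\bb$ as in Section~\ref{sec:notation}. An
index occurs at most $p$ times in a chain, so there are finitely many chains. As
before, $R$ occurs only as the last factor of the $W_\bb$ with $\bb$ connected.

\begin{lemma}\label{lem:chain-p}
With these definitions, Lemma~\ref{lem:chain} holds for
$Q(z)=T^{[p]}((\cdot-z)^{-1})$. In particular $T^{[1]}=T$.
\end{lemma}

\begin{proof}
By analyticity we may suppose that $\sum_b\|V_bR_0(z)\|<\frac12$. The Born series
of $(H(t)-z)^{-1}$ then converges absolutely for $|t_b|\le2$. Its terms are indexed
by all finite sequences in $I_*$. The operator
$\prod_{b\in S}\mathcal R_b\prod_{b\notin S}\mathcal P_b$ maps $\prod t_b^{k_b}$ to
$1$ if $S=\{b:\ k_b\ge p\}$, and to $0$ otherwise. So $Q(z)$ is the sum of the Born
terms of $R(z)$ whose sequence satisfies $a_k=1$.

Call an entry $b_j$ redundant if $b_j\le a_{j-1}$. Deleting or inserting a
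redundant entry leaves all later joins unchanged, since it alters only the
multiplicity of an index that already lies below them. Hence every sequence arises
in exactly one way from a chain, by inserting after each $b_j$ a string of indices
$\le a_j$. Summing over this string turns the factor $R_0$ after $V_{b_j}$ into
$R_{a_j}$. This gives the expansions of both $R$ and $Q$.

In a connected chain, the indices that occur $p$ times form a spanning set. Let
$S$ be a minimal spanning subset of it. Then
$w_\bb\le\prod_{b\in S}\jp{x^b}^{-p\rho_b}$. Any ordering of $S$ is a connected
chain in the sense of Section~\ref{sec:notation}, so this product is integrable by
Lemma~\ref{lem:chain} with $p\rho_b$ in place of $\rho_b$.
\end{proof}

Formula \eqref{eq:HS} holds for $T^{[p]}$, because the $t$-derivatives can be taken
under the integral sign. Apart from this formula and the computation of the
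leading symbol, the proofs of Proposition~\ref{prop:sigma} and
Theorems~\ref{thm:smooth} and~\ref{thm:high} used the definition of $Q$ only through
Lemma~\ref{lem:chain} and the position of $R$ in $W_\bb$. They therefore apply to
$T^{[p]}$.

To find the leading symbol, note that the shortest connected chains now have length
$p\nu$. They are the arrangements of $p$ copies of each element of a spanning set
$S$ with $|S|=\nu$. Every such arrangement is a chain, by the minimality of $S$, and
there are $(p\nu)!/(p!)^\nu$ of them for each $S$. Thus in Lemma~\ref{lem:symbol} we
replace $\nu$ by $p\nu$, and each factor $V_b$ of \eqref{eq:cV} by $V_b^p/p!$. We
obtain the following extension of the Theorem.

\begin{thm}\label{thm:long}
Assume \eqref{eq:V1} and \eqref{eq:V2}, with $p\rho_a>\dim X^a$ for all $a\in I_*$.
Then $T^{[p]}(\phi)$ is trace class for $\phi\in\Sch(\R)$, and
$\sigma_p(\phi)=\tr T^{[p]}(\phi)$ defines a tempered distribution. On
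$\R\setminus\Lambda_1$ the difference $\sigma_p-\sum_E\dim\ker(H-E)\,\delta_E$ is
smooth. If all $V_a''$ vanish, then as $\lambda\to+\infty$, with all derivatives,
$$\sigma_p(\lambda)\sim(4\pi)^{-n/2}\sum_{j\ge p\nu}
\frac{\gamma_j^{[p]}}{\Gamma(\frac n2-j)}\,\lambda^{\frac n2-j-1},$$
where
$$\gamma_{p\nu}^{[p]}=\frac{(-1)^{p\nu}}{(p!)^\nu}
\sum_{S\text{ spanning},\ |S|=\nu}\ \int_X\prod_{b\in S}V_b^p\,dx.$$
\end{thm}

For Coulomb interactions in $\R^3$, the existence and smoothness statements apply
with $p=4$, for any number of particles.

\appendix
\section{The positive commutator estimate}
We prove Proposition~\ref{prop:inv}, with $E$, $P$ and $\cL$ as in
Section~\ref{sec:tools}. The first step is the standard removal of the compact
error from (M2).

\begin{lemma}\label{lem:strict}
There are a compact interval $J$ containing $E$ in its interior, and constants
$c,C>0$, such that
$$\fm_L(u)\ge c\|u\|_{\Hs^2}^2-C\|(L-\lambda)u\|^2,\qquad
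L\in\cL,\quad\lambda\in J,\quad u\in\Hs^2.$$
\end{lemma}

\begin{proof}
Write $L=H'+P'$, where $(H',P')$ is $(H_a,0)$ or $(H,P)$. Then $E$ is neither a
threshold of $H'$ nor an eigenvalue of $L$. For a bounded symmetric operator $\Pi$,
\begin{equation}\label{eq:mP}
|\fm_\Pi(u)|\le C\|\jp x\Pi u\|\,\|u\|_{\Hs^2},
\end{equation}
so $\fm_L$ is bounded on $\Hs^2$. The norm of $\Hs^2$ is equivalent to
$\|u\|+\|(L-E)u\|$. It is therefore enough to prove the estimate for $\lambda=E$,
with $\|u\|$ in place of $\|u\|_{\Hs^2}$, and then to take $J$ small.

If that estimate failed, there would be $u_j$ with $\|u_j\|=1$ and
$$\fm_L(u_j)<j^{-1}-j\|(L-E)u_j\|^2.$$
Since $\fm_L$ is bounded on $\Hs^2$, this forces $(L-E)u_j\to0$. So $u_j$ is bounded
in $\Hs^2$, and it tends weakly to zero because $\ker(L-E)=0$. The operator
$\jp xP'$ is bounded and has finite rank. Hence $\fm_{P'}(u_j)\to0$ and
$(H'-E)u_j\to0$. With $O$ as in (M2) for $H'$, we get $u_j-1_O(H')u_j\to0$ in
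$\Hs^2$. Now (M2) gives $\liminf\fm_L(u_j)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
By \eqref{eq:mv}, \eqref{eq:mP}, \eqref{eq:V2} and (M3), the form $\fm_L-\fm_{L_r}$
on $\Hs^2$ and the operator $L-L_r:\Hs^2\to L^2$ tend to zero in norm as
$r\to\infty$. So Lemma~\ref{lem:strict} holds for $L_r$, uniformly for large $r$.
For $u\in C_c^\infty$, differentiate $\jp{U_tu,L_rU_tu}$ at $t=0$. Since $D-D_r$ is
skew-symmetric, we find
$$\jp{u,(\ad L_r)u}=2\re\jp{L_ru,D_ru}
=\fm_{L_r}(u)-2\re\jp{(L_r-\lambda)u,(D-D_r)u}.$$
By \eqref{eq:D-Dr}, the Cauchy--Schwarz inequality and density, it follows that
\begin{equation}\label{eq:pos}
\jp{u,(\ad L_r)u}\ge c\|u\|_{\Hs^2}^2-Cr^2\|(L_r-\lambda)u\|^2,\qquad
u\in\Hs^2,\quad\lambda\in J,
\end{equation}
with new constants independent of $r$.

The rest of the proof uses only \eqref{eq:pos}, the self-adjointness of $L_r$, the
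uniform bounds on $\ad^kL_r:\Hs^2\to L^2$, and the uniform elliptic estimate
\begin{equation}\label{eq:ell}
\|u\|_{\Hs^2}\le C(\|u\|+\|(L_r-\lambda)u\|).
\end{equation}
It therefore also applies in the setting of Lemma~\ref{lem:unif}. Let
$z=\lambda+i\mu$ and $f=(L(\ep)-z)u$. By \eqref{eq:Bep},
\begin{gather}
\|(L_r-\lambda)u\|\le\|(L_r-z)u\|\le\|f\|+C\ep\|u\|_{\Hs^2},\label{eq:real}\\
-\im\jp{u,f}\ge\mu\|u\|^2+\ep\jp{u,(\ad L_r)u}-C\ep^2\|u\|_{\Hs^2}^2.\notag
\end{gather}
Insert \eqref{eq:pos} and \eqref{eq:real} in the second inequality, and use
$\ep r^2\le1$. This gives
$$\mu\|u\|^2+c\ep\|u\|_{\Hs^2}^2\le\|u\|\,\|f\|+C\|f\|^2+C\ep^2\|u\|_{\Hs^2}^2.$$
The last term can be absorbed if $\ep\le\ep_0(K)$, which is ensured by taking $r_0$
large. Since $\mu+\ep\le2$, we conclude that $\|u\|\le C\|f\|/(\mu+\ep)$. By
\eqref{eq:ell} and \eqref{eq:real}, the same bound holds for $\|u\|_{\Hs^2}$.

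For fixed $\mu>0$, the operators $L(\ep)-z$ are thus bounded below uniformly in
$\ep$. They depend continuously on $\ep$ in norm, and $L(0)-z=L_r-z$ is invertible.
By the method of continuity, all of them are invertible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} S.~Agmon, I.~Herbst and E.~Skibsted,
\emph{Perturbation of embedded eigenvalues in the generalized $N$-body problem},
Comm. Math. Phys. \textbf{122} (1989), 411--438.

\bibitem{Bo} J.-M.~Bouclet,
\emph{Spectral distributions for long range perturbations},
J. Funct. Anal. \textbf{212} (2004), 431--471.

\bibitem{BM1} V.~S.~Buslaev and S.~P.~Merkurev,
\emph{Trace equation for a three-particle system},
Dokl. Akad. Nauk SSSR \textbf{189} (1969), 269--272.

\bibitem{BM2} V.~S.~Buslaev and S.~P.~Merkurev,
\emph{Relationship between the third virial coefficient and the scattering matrix},
Teoret. Mat. Fiz. \textbf{5} (1970), 372--387.

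\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand,
\emph{Spectral asymptotics in the semi-classical limit},
London Math. Soc. Lecture Note Ser. 268, Cambridge Univ. Press, 1999.

\bibitem{DZ} M.~Dimassi and M.~Zerzeri,
\emph{A time-independent approach for the study of spectral shift function},
C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 375--378.

\bibitem{FH1} R.~Froese and I.~Herbst,
\emph{A new proof of the Mourre estimate},
Duke Math. J. \textbf{49} (1982), 1075--1085.

\bibitem{FH2} R.~Froese and I.~Herbst,
\emph{Exponential bounds and absence of positive eigenvalues for $N$-body
Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982), 429--447.

\bibitem{Ge} C.~G\'erard,
\emph{Distortion analyticity for $N$-particle Hamiltonians},
Helv. Phys. Acta \textbf{66} (1993), 216--225.

\bibitem{Gr} G.~M.~Graf,
\emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof},
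Comm. Math. Phys. \textbf{132} (1990), 73--101.

\bibitem{JMP} A.~Jensen, E.~Mourre and P.~Perry,
\emph{Multiple commutator estimates and resolvent smoothness in quantum scattering
theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41} (1984), 207--225.

\bibitem{Ko} L.~S.~Koplienko,
\emph{The trace formula for perturbations of nonnuclear type},
Sibirsk. Mat. Zh. \textbf{25} (1984), no.~5, 62--71.

\bibitem{MRS} A.~Martinez, T.~Ramond and J.~Sj\"ostrand,
\emph{Resonances for nonanalytic potentials},
Anal. PDE \textbf{2} (2009), 29--60; arXiv:0805.1596.

\bibitem{PSS} P.~Perry, I.~M.~Sigal and B.~Simon,
\emph{Spectral analysis of $N$-body Schr\"odinger operators},
Ann. of Math. \textbf{114} (1981), 519--567.

\bibitem{RS} M.~Reed and B.~Simon,
\emph{Methods of modern mathematical physics IV: Analysis of operators},
Academic Press, 1978.

\bibitem{Ro} D.~Robert,
\emph{Asymptotique \`a grande \'energie de la phase de diffusion pour un potentiel},
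Asymptotic Anal. \textbf{3} (1991), 301--320.

\bibitem{Si} B.~Simon,
\emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Sk} E.~Skibsted,
\emph{Propagation estimates for $N$-body Schroedinger operators},
Comm. Math. Phys. \textbf{142} (1991), 67--98.

\bibitem{Va} A.~Vasy,
\emph{Geometry and analysis in many-body scattering},
in Inside out: inverse problems and applications, MSRI Publ. 47,
Cambridge Univ. Press, 2003; arXiv:math/0210226.

\bibitem{VW} A.~Vasy and X.-P.~Wang,
\emph{Smoothness and high energy asymptotics of the spectral shift function in
many-body scattering}, Comm. Partial Differential Equations \textbf{27} (2002),
2139--2186; arXiv:math/0106209.

\end{thebibliography}

\end{document}
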